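# Sharp remainders and stripe formation for optimal Dirichlet sets of prescribed length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tilli and Zucco found the leading-order behaviour, as $L\to\infty$, of the largest principal frequency of a weighted $p$-Laplacian obtainable by imposing a Dirichlet condition on a connected set of length $L$. We find the order of the remainder. It is $O(L^{1-s})$ for $C^{0,s}$ coefficients with $s<1$, and $O(1)$ for $C^{1,\alpha}$ coefficients. Both orders are optimal. In the second case the optimal sets equidistribute at the best possible rate $1/L$. For the homogeneous disc we compute the second term. For $p>1$ we prove that every asymptotically optimal sequence looks, near most points, like a family of equally spaced parallel lines.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded connected Lipschitz open set, let $1\le p<\infty$, and let $\rho,\sigma$ be positive and continuous on $\overline\Omega$. For an open set $U$ put
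$$\lambda(U)=\inf_{0\ne f\in C_c^\infty(U)}\frac{\int\sigma|\nabla f|^p}{\int\rho|f|^p}.$$
Let $\mathcal A_L$ be the class of continua $\Sigma\subset\overline\Omega$ with $\mathcal H^1(\Sigma)\le L$, and let $\mu_\Sigma$ be normalized length measure on $\Sigma$. Set
$$M(L)=\sup_{\Sigma\in\mathcal A_L}\lambda(\Omega\setminus\Sigma)^{1/p},\qquad w=(\rho/\sigma)^{1/p},\qquad W=\int_\Omega w,\qquad \mu_\infty=\frac{w\,dx|_\Omega}{W}.$$
The first Dirichlet eigenvalue of the $p$-Laplacian on $(0,1)$ is $\pi_p^p$, where $\pi_p=\frac{2\pi(p-1)^{1/p}}{p\sin(\pi/p)}$ and $\pi_1=2$.

### Known results

Tilli and Zucco [10] proved that the functionals $\mathcal F_L(\mu_\Sigma)=L^p/\lambda(\Omega\setminus\Sigma)$ $\Gamma$-converge to $\mathcal F(\mu)=\pi_p^{-p}\operatorname{ess\,sup}(w/f_\mu)^p$, where $f_\mu$ is the density of $\mu$. Consequently, for maximizers $\Sigma_L$,
$$M(L)=\frac{\pi_p}{W}L+o(L),\qquad \mu_{\Sigma_L}\rightharpoonup\mu_\infty. \tag{1.1}$$
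They later treated anisotropic operators with $p=2$ by means of varifolds [11], and Zucco [12] treated sub-homogeneous Poincaré–Sobolev constants. Earlier analogues concern the average distance [7] and the compliance [3, 9]. A related problem at fixed perimeter is studied in [6].

These limit theorems are all of leading order. For constant coefficients, [10, Theorem 2.4] and a single comb already give an $O(1)$ remainder in (1.1). For variable coefficients I know of no published rate. Freezing the coefficients on squares of side $\ell$, as in those papers, costs a relative error $\ell^s+1/(\ell L)$ for $C^{0,s}$ coefficients. This leads to a remainder $L^{1/(1+s)}$, and to $L^{1/2}$ for smooth coefficients.

Combs are known to be asymptotically optimal, and [11] describes optimal sets as comb-shaped at small scales. The theorems proved there concern limit measures and varifolds, which do not detect the spacing of the lines.

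### New results

Let $C^s$ denote the restrictions to $\overline\Omega$ of functions in $C^{0,s}(\mathbb R^2)$ if $0<s\le1$, and in $C^{1,s-1}(\mathbb R^2)$ if $1<s<2$. Put
$$\eta_s(h)=\begin{cases}h^s,&0<s<1,\\ h\log(1/h),&s=1,\\ h,&1<s<2.\end{cases}$$
Unless stated otherwise, constants $c,C>0$ depend only on $\Omega,p,s,\rho,\sigma$.

**Theorem 1 (remainder).** If $\rho,\sigma\in C^s$, then for all large $L$
$$-CL\,\eta_s(1/L)\le M(L)-\frac{\pi_p}{W}L\le CL^{\max(1-s,0)}.$$
In particular, $M(L)=\pi_pL/W+O(1)$ when $s>1$.

**Theorem 2 (optimality).** Let $1\le p<\infty$.

(a) For each $s\in(0,1)$ there are $C^s$ coefficients on the unit square such that $M(L)-\pi_pL/W\ge cL^{1-s}$ along a sequence $L\to\infty$.

(b) For the unit disc with $\rho=\sigma=1$,
$$M(L)=\frac{\pi_p}{\pi}L+\pi_p+O\Big(\sqrt{\tfrac{\log L}{L}}\Big).$$

Thus the order of the remainder is optimal for every $s\neq1$. For $s=1$ I do not know whether the logarithm is needed.

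**Theorem 3 (distribution).** Let $\rho,\sigma\in C^s$ and let $L$ be large. Suppose $\Sigma\in\mathcal A_L$ has positive length and $\lambda(\Omega\setminus\Sigma)^{1/p}=(1-\Delta)M(L)$. Then, with $\mathbb W_1$ the Wasserstein distance,
$$\mathbb W_1(\mu_\Sigma,\mu_\infty)+\sup_{A\text{ closed convex}}|\mu_\Sigma(A)-\mu_\infty(A)|\le C\big(\eta_s(1/L)+\Delta\big).$$
Moreover $\mathbb W_1(\mu_\Sigma,\mu_\infty)\ge c/L$. So for $s>1$ maximizers satisfy $\mathbb W_1(\mu_{\Sigma_L},\mu_\infty)\asymp1/L$.

**Theorem 4 (stripes).** Let $p>1$ and let $\rho,\sigma$ be merely continuous. Let $L_n\to\infty$, $\Sigma_n\in\mathcal A_{L_n}$ and $h_n=\pi_p\lambda(\Omega\setminus\Sigma_n)^{-1/p}$. Assume $h_nL_n\to W$, as holds for maximizers by (1.1). Fix $R,\varepsilon>0$. For all $x\in\Omega$ outside a set of area $o(1)$, there is a rigid image $\mathcal L$ of $\mathbb R\times\mathbb Z$, depending on $n$ and $x$, such that
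$$\sup_{|z|\le R}\Big|\operatorname{dist}\Big(z,\tfrac{w(x)}{h_n}(\Sigma_n-x)\Big)-\operatorname{dist}(z,\mathcal L)\Big|<\varepsilon.$$

### Method

The upper bound for $M(L)$ uses a weighted form of the distance-function test functions of Pólya [8] and of [9, 10].

For the lower bound we replace combs by level curves of a solution of $|\nabla u|=w$. These curves have corners, which lower the eigenvalue. We convolve the curves with a suitable *signed* kernel, in the manner of unsharp masking in image processing. This makes the strips between them narrower on average near each corner, at a cost in length that is only quadratic in the angle. A semiconcavity estimate of the usual kind [4] bounds the total cost.

Theorem 4 uses probability measures on blow-ups, in the spirit of Alberti and Müller [1].

Throughout, $\rho,\sigma$ are extended to positive functions on $\mathbb R^2$ with the same regularity, constant outside a compact set. We write $|E|$ for area.

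## 2. A lower bound for the length

**Lemma 5.** Let $K$ be compact, of finite length, with at most $N$ components. Let $r:\mathbb R^2\to(0,r_0]$ be $\varepsilon$-Lipschitz. Let $F,F^*\ge0$ be bounded and continuous, with $F\le F^*(y)$ on $B_y:=B(y,r(y))$ for every $y$. Then
$$\int_{\bigcup_{y\in K}B_y}F\le(2+2\pi\varepsilon)\int_K rF^*\,d\mathcal H^1+N\pi r_0^2\sup F.$$

*Proof.* We may take $N=1$. If $|y'-y|\le t$, then
$$|B_{y'}\setminus B_y|\le2r(y)t+\pi\big((r(y)+\varepsilon t)^2-r(y)^2\big)=(2+2\pi\varepsilon)r(y)t+O(t^2).$$
Sum this over finer and finer dyadic partitions of a rectifiable simple arc $\Gamma$. It follows that the discs centred on $\Gamma$ add at most $(2+2\pi\varepsilon)\int_\Gamma rF^*\,d\mathcal H^1$ to the integral of $F$ over the disc at its initial point.

Any two points of $K$ are joined by a rectifiable simple arc in $K$ (see [2]). Take a dense sequence in $K$ and start from its first point. Join each subsequent point to the set already constructed by an arc meeting that set only at an endpoint. The open discs centred on these arcs exhaust $\bigcup B_y$. Summing over the arcs proves the lemma. ∎

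In particular, for $\Sigma\in\mathcal A_L$ we recover the classical bound
$$|\{\operatorname{dist}(\cdot,\Sigma)<t\}|\le2Lt+\pi t^2. \tag{2.1}$$

For small $h>0$ put
$$\omega=\omega(h)=h+\sup_{|x-y|\le h}\big(|\rho(x)-\rho(y)|+|\sigma(x)-\sigma(y)|\big).$$

If $p>1$, let $g$ equal on $[0,\frac12]$ the first Dirichlet eigenfunction of $(0,1)$ with maximum $1$, and let $g=1$ on $[\frac12,\infty)$. Then $g$ is $C^1$ and concave. On $(0,\frac12)$ it satisfies $g'>0$ and $-(g'^{\,p-1})'=\pi_p^pg^{p-1}$. If $p=1$, let $g(t)=\min(t/h,1)$.

In both cases $tg'(t)\le1$. The function
$$\Theta=(g'/\pi_p)^p+1-g^p$$
is nonincreasing and vanishes on $[\frac12,\infty)$. Its integral is $\frac12$ if $p>1$ and $\frac{1+h}2$ if $p=1$.

Let $\varphi:\mathbb R^2\to[1,2]$ be $1$-Lipschitz. Let $\bar w$ and $\psi$ be standard mollifications at scale $h$ of $w$ and $(\varphi w/\rho)^{1/p}$. They differ from these functions by $O(\omega)$, and their gradients are $O(\omega/h)$.

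**Proposition 6.** Let $U\subset\Omega$ be open. Let $K\supset\partial U$ be compact, of finite length, with at most $N$ components. Put $d=\operatorname{dist}(\cdot,K)$ and $f=\psi\,g(\bar wd/h)$. Then $f\in W_0^{1,p}(U\setminus K)$ and
$$\mathcal Q_h(f):=\int_U\Big(\frac{h^p}{\pi_p^p}\sigma|\nabla f|^p-\rho|f|^p\Big)\le(1+C\omega)h\int_K\varphi\,d\mathcal H^1-\int_U\varphi w+C\omega, \tag{2.2}$$
where $C$ may depend on $N$. If $\lambda(U\setminus K)\ge(\pi_p/h)^p$, the right-hand side is therefore nonnegative.

*Proof.* The function $f$ is Lipschitz and vanishes on $K$, so it lies in $W_0^{1,p}(U\setminus K)$. Since $tg'(t)\le1$,
$$h|\nabla f|\le\psi\bar w\,g'(\bar wd/h)+C\omega\quad\text{a.e.}$$
Both $\sigma\psi^p\bar w^p$ and $\rho\psi^p$ equal $\varphi w(1+O(\omega))$, and $(g'/\pi_p)^p\le\Theta$. So the integrand in (2.2) is at most
$$(1+C\omega)\varphi w\,\Theta(\bar wd/h)-\varphi w+C\omega.$$

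Fix $0<t\le\frac12$. The set $\{\bar wd<th\}$ is covered by the discs $B(y,r(y))$, $y\in K$, with $r=(1+C\omega)th/\bar w$. This radius is $C\omega$-Lipschitz. Lemma 5, with $F=\varphi w$ and $F^*=(1+C\omega)\varphi w$, gives
$$\int_{\{\bar wd<th\}}\varphi w\le2t\Big((1+C\omega)h\int_K\varphi\,d\mathcal H^1+Ch^2\Big).$$
Integrate against the positive measure $-d\Theta(t)$, and use $\int2t\,(-d\Theta)=2\int\Theta\le1+h$. ∎

## 3. The eigenvalue of a corrected strip

**Lemma 7.** For $k\in\mathbb R$ and $f\in C_c^1(0,a)$,
$$\int_0^a|f'|^pe^{kt}\,dt\ge(\pi_p/a)^p\int_0^a|f|^pe^{kt}\,dt.$$

*Proof.* Let $p>1$, $\Lambda=(\pi_p/a)^p$ and $P(\xi)=\Lambda+(p-1)|\xi|^{p/(p-1)}$. Then $\int_{\mathbb R}d\xi/P=a$.

The equation $\xi'=P(\xi)-k\xi$ has a solution on $(0,a)$. If its right-hand side has a zero, take a constant. Otherwise the lifetime of a maximal solution is
$$\int_{\mathbb R}\frac{d\xi}{P-k\xi}=\frac12\int_{\mathbb R}\Big(\frac1{P-k\xi}+\frac1{P+k\xi}\Big)d\xi\ge a.$$
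By Young's inequality, $(e^{kt}\xi|f|^p)'\ge e^{kt}(\Lambda|f|^p-|f'|^p)$. Integrating gives the claim. The case $p=1$ follows by letting $p\downarrow1$. ∎

In the rest of this section $\omega>0$ is a parameter. Let $v$ be the derivative of a Lipschitz function on $\mathbb R$, evaluated only where it exists. Assume
$$v(x')\ge v(x)-\sqrt\omega\qquad(x<x'\le x+10). \tag{3.1}$$
Put
$$o_t(x)=\operatorname*{osc}_{[x-t,x+t]}v,\qquad \epsilon=o_3,\qquad \phi(x)=\tfrac12e^{-|x|},\qquad E=\phi*\epsilon^2.$$
We shall use repeatedly that $\phi(x+z)\le e^{|z|}\phi(x)$. From (3.1),
$$\epsilon(x)\le v(x+z)-v(x-z)+2\sqrt\omega\qquad(3\le z\le6). \tag{3.2}$$

**Lemma 8.** There are an even smooth function $\kappa$, supported in $[-2,2]$ with $\int\kappa=1$, and absolute constants $c_0,C>0$ with the following property. For every such $v$, with $G=(\kappa*v)^2-\kappa*v^2$:

(a) $|G|\le C\epsilon^2$ and $\epsilon^2\le CE$;

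(b) $\int_{x-2}^{x+2}o_t^i\le C\big(t\,\epsilon(x)^i+\omega^{i/2}\big)$ for $i=1,2$ and $0<t\le1$;

(c) $\phi*G\ge c_0E-C\omega$.

*Proof.* (a) For any such kernel,
$$G(x)=-\int\kappa(z)\big(v(x-z)-\kappa*v(x)\big)^2dz, \tag{3.3}$$
which gives the first bound. The second follows from $\epsilon(x)\le\epsilon(x-z)+\epsilon(x+z)$ for $0<z<1$.

(b) On $(x-3,x+3]$ the function $\tilde v(y)=\sup_{[x-3,y]}v$ is nondecreasing. It has oscillation at most $\epsilon(x)$ and satisfies $v\le\tilde v\le v+\sqrt\omega$. Hence
$$o_t(y)\le\big(\tilde v(y+t)-\tilde v(y-t)\big)+\sqrt\omega.$$
The bracket is at most $\epsilon(x)$, and its integral over $|y-x|<2$ is at most $2t\epsilon(x)$.

(c) Fix an even smooth probability density $\chi$, supported in $[-1,1]$ and positive on $(-1,1)$. For $0<\alpha<1$ put $\chi_\alpha=\alpha^{-1}\chi(\cdot/\alpha)$ and
$$\kappa=2\chi_\alpha-\chi_\alpha*\chi,\qquad v^\sharp=2v-\chi*v.$$
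Then $G=\chi_\alpha*G_1-G_2$, where
$$G_1=(v^\sharp)^2-2v^2+\chi*v^2=(v-\chi*v)^2+\int\chi(z)\big(v(\cdot+z)-v\big)^2dz,$$
$$G_2=\chi_\alpha*(v^\sharp)^2-(\chi_\alpha*v^\sharp)^2\le\int\chi_\alpha(z)\big(v^\sharp(\cdot+z)-v^\sharp\big)^2dz.$$
Fix $x$ and let $b(z)=\int\phi(x-y)(v(y+z)-v(y))^2dy$. With $C$ independent of $\alpha$, these formulas give
$$\phi*G(x)\ge e^{-1}\int\chi b-C\sup_{|z|\le\alpha}b(z).$$

Part (b) gives $b(z)\le C(|z|E(x)+\omega)$ for $|z|\le1$. For $\frac12\le z\le1$, apply (3.2) with $6z$ and split the increment into twelve steps of length $z$. This gives $E(x)\le Cb(z)+C\omega$. Therefore $\phi*G\ge(c-C\alpha)E-C\omega$. Now fix $\alpha$ small. ∎

**Proposition 9.** There are $\tau,\delta\in(0,\frac1{10})$ and $C_1$, depending only on $p$, with the following property. Let $0<\omega\le\delta^2$, and let $\gamma_0<\gamma_1$ be $\delta$-Lipschitz functions on $\mathbb R$. Assume:

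(i) $\rho,\sigma,w$ differ from $1$ by at most $\delta$, and oscillate by at most $\omega$ on every disc of radius $10$;

(ii) $v=\gamma_0'$ satisfies (3.1);

(iii) $|\operatorname{dist}(X,\operatorname{graph}\gamma_0)-\tau/w(X)|\le\omega$ for all $X\in\operatorname{graph}\gamma_1$.

Then the functions $\Gamma_i=\kappa*\gamma_i$ satisfy $\Gamma_0<\Gamma_1$, and the strip $S=\{(x,y):\Gamma_0(x)<y<\Gamma_1(x)\}$ satisfies
$$\lambda(S)\ge(1-C_1\omega)(\pi_p/\tau)^p.$$

*Proof.* We take $\delta\le\tau$, both small. In this proof, $C$ and the implied constants depend only on $p$. Note that $E\le4\delta^2$.

*Step 1: the normal width.* Fix $x$ and write $\epsilon=\epsilon(x)$. Put
$$q=\Gamma_0'(x)=\tan\theta_0,\qquad \nu=(-\sin\theta_0,\cos\theta_0),\qquad r=\tau/w(x,\Gamma_0(x)),$$
with $|\theta_0|<\pi/2$.

The largest disc centred at $(\xi,\gamma_1(\xi))$ and lying above the graph of $\gamma_0$ touches that graph. For $|\xi-x|\le3$, its radius is $r+O(\omega)$ by (i) and (iii). Hence
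$$\gamma_1(\xi)=\max_\theta\big[\gamma_0(\xi+r\sin\theta)+r\cos\theta\big]+O(\omega).$$
For $|x'-x|\le2$ define $D(x')=\gamma_1(x'-r\sin\theta_0)-\gamma_0(x')-r\cos\theta_0$. Up to $O(\omega)$, it equals
$$\max_\theta\big[\gamma_0\big(x'+r(\sin\theta-\sin\theta_0)\big)-\gamma_0(x')+r(\cos\theta-\cos\theta_0)\big]. \tag{3.4}$$
If $\gamma_0$ were affine with slope $b=O(\delta)$, then (3.4) would be $r\Phi(b)$, where
$$\Phi(b)=\sqrt{1+b^2}-b\sin\theta_0-\cos\theta_0=\tfrac12(b-q)^2(1+O(\delta)).$$

Let $I$ be the smallest closed interval containing the values of $v$ on $[x'-3\tau,x'+3\tau]$. The difference quotients of $\gamma_0$ occurring in (3.4) lie in $I$, so (3.4) is at most $r\max_I\Phi$.

Next let $b_*$ be the point of $I$ nearest to $q$. Take $\theta=\arctan b_*$ and $y=r(\sin\theta-\sin\theta_0)$. If $y>0$ then $b_*=\min I$, and if $y<0$ then $b_*=\max I$. In all cases $\gamma_0(x'+y)-\gamma_0(x')\ge b_*y$, so (3.4) is at least $r\Phi(b_*)$.

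Thus (3.4) equals $r\Phi(b)$ for some $b\in I$. Since $|b-q|\le C\epsilon$ and $|b-v(x')|\le o_{3\tau}(x')$,
$$D(x')=\tfrac r2(v(x')-q)^2+O\big(\omega+\tau\delta\epsilon^2+\tau\epsilon\,o_{3\tau}(x')\big).$$

Let $H(t)=\Gamma_1(x-t\sin\theta_0)-\Gamma_0(x)-t\cos\theta_0$. Integrate the last formula against $\kappa(x-x')\,dx'$. Using (3.3), Lemma 8(b) and $\tau\epsilon\sqrt\omega\le\tau^2\epsilon^2+\omega$, we obtain
$$H(r)=-\tfrac r2G(x)+O(\omega+\tau^2\epsilon^2).$$
As $H'=-1+O(\delta)$, the function $H$ has a unique zero $a(x)$, and
$$a(x)/r=1-\tfrac12G(x)+O(\omega/\tau+\tau\epsilon^2). \tag{3.5}$$
In particular $0<a(x)<2\tau$. So $H(0)>0$, that is, $\Gamma_1>\Gamma_0$.

*Step 2: normal coordinates.* The map $\Psi(x,t)=(x,\Gamma_0(x))+t\nu(x)$ has differential $\mathrm{Id}+O(\delta)$ on $\mathbb R\times(-1,1)$, so it is a diffeomorphism onto its image. Projecting a point of $S$ to its nearest point on the graph of $\Gamma_0$ shows that $S=\Psi(\{0<t<a(x)\})$.

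The curvature $k$ of that graph satisfies $|k|\le|\kappa'*v|\le C\epsilon$. So for $0<t<2\tau$ the Jacobian of $\Psi$ is
$$J=\sqrt{1+q^2}\,(1-tk)=\sqrt{1+q^2}\,e^{-tk}\big(1+O(\tau^2\epsilon^2)\big).$$

Let $f\in C_c^\infty(S)$, written in the coordinates $(x,t)$, and put $\Lambda=(\pi_p/\tau)^p$. On each normal segment, freeze $\rho,\sigma$ at $t=0$ and apply Lemma 7. By (3.5) and the inequality $(r/a)^p\ge1+p(1-a/r)$,
$$\int\sigma|f_t|^pJ\,dt\ge\Lambda\Big(1+\frac p2G-C\tau E-\frac{C\omega}\tau\Big)\int\rho|f|^pJ\,dt. \tag{3.6}$$

Let $A$ be a large constant, to be chosen. If $\delta$ is small in terms of $A,\tau,p$, then
$$|\nabla f|^p\ge(f_t^2+f_x^2/4)^{p/2}\ge(1-\tau E)|f_t|^p+AE|f_x|^p. \tag{3.7}$$
The second inequality is clear where $A|f_x|^p\le\tau|f_t|^p$. Elsewhere, homogeneity gives
$$(f_t^2+f_x^2/4)^{p/2}-|f_t|^p\ge c(A,\tau,p)|f_x|^p,$$
and it suffices to have $4A\delta^2\le c(A,\tau,p)$.

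Put $m(x)=\int|f(x,t)|^pdt$. Both $\rho J$ and $\sigma J$ are $1+O(\delta)$, and $|G|\le CE$. So (3.6) and (3.7) give
$$\frac1\Lambda\int_S\sigma|\nabla f|^p-\int_S\rho|f|^p\ge\int\Big(\frac p2G-C\tau E-\frac{C\omega}\tau\Big)m\,dx+\frac A{2\Lambda}\iint E|f_x|^p. \tag{3.8}$$

*Step 3: averaging along the strip.* Since $\phi-\phi''$ is the Dirac mass, $G=\phi*G+Z'$ with $Z=-\phi'*G$. Also $|Z|\le\phi*|G|\le CE$. Integration by parts, Lemma 8(c) and Young's inequality give
$$\begin{aligned}\int Gm&\ge\int(c_0E-C\omega)m-C\iint E|f|^{p-1}|f_x|\\&\ge\int\big((c_0-\tau)E-C\omega\big)m-C\tau^{1-p}\iint E|f_x|^p.\end{aligned}$$

Insert this in (3.8). First fix $\tau$ so small that the total coefficient of $\int Em$ is nonnegative. Then fix $A$ so large that the coefficient of $\iint E|f_x|^p$ is nonnegative. Finally fix $\delta$. The right-hand side of (3.8) is then at least $-C\tau^{-1}\omega\int m$, and $\int m\le2\int_S\rho|f|^p$. ∎

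## 4. The construction

**Proposition 10.** If $\rho,\sigma\in C^s$, then for every small $h$ there is a continuum $\Sigma\subset\overline\Omega$ with
$$\lambda(\Omega\setminus\Sigma)\ge(1-C\eta_s(h))(\pi_p/h)^p,\qquad h\,\mathcal H^1(\Sigma)\le W+C\eta_s(h).$$

*Proof. Step 1: reduction to one square.* Fix a square grid whose mesh is small but independent of $h$. For each closed square $Q$ meeting $\Omega$, put $V=Q\cap\overline\Omega$. We shall cut $Q$ by finitely many graphs so that:

- every piece satisfies the required eigenvalue bound;
- the total length of the graphs in $V$ is at most $h^{-1}\big(\int_Vw+C\eta_s(h)\big)$.

Let $\Sigma$ consist of these portions of graphs, the grid lines in $\overline\Omega$, the boundary $\partial\Omega$, and fixed rectifiable arcs in $\overline\Omega$ joining the finitely many components of $\partial\Omega$. The added length is $O(1)$. The set $\Sigma$ is compact. It is connected because each portion of a graph reaches the grid or $\partial\Omega$, and each portion of a grid line reaches $\partial\Omega$. So it suffices to treat one square.

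Dilate, translate, and divide $\rho,\sigma$ by their values at the centre of $Q$. This only multiplies $h$ by a constant. We may thus assume that $Q=[0,1]\times[3,4]$. Multiply $\rho-1$ and $\sigma-1$ by a fixed smooth cutoff, equal to $1$ on $Q$ and supported in $(-1,2)\times(2,5)$, and extend them $3$-periodically in $x$. By the choice of the mesh, the $C^s$ norms of $\rho-1$, $\sigma-1$ and $w-1$ are as small as we wish.

*Step 2: level curves of a distance function.* Let $u(X)$ be the minimum of $\int_\alpha w\,ds$ over curves $\alpha$ from $X$ to the line $\{y=0\}$. Then $u$ is periodic in $x$, $|\nabla u|\le w$ a.e., and $|u-y|\le y\|w-1\|_\infty$ for $y\ge0$. We claim that
$$u(X+Z)+u(X-Z)-2u(X)\le C|Z|^{1+s/2}\qquad(X\in\{y\ge1\},\ |Z|\le1), \tag{4.1}$$
with $C$ independent of the mesh.

Let $\alpha$ be a minimizing curve from $X$, parametrized by arclength, and let $T=|Z|^{1-s/2}\le1$. Use $\alpha_\pm(t)=\alpha(t)\pm(1-t/T)_+Z$ as competitors for $X\pm Z$. For $t<T$,
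$$|\alpha_\pm'|\le1\mp\frac{\alpha'\cdot Z}T+\frac{|Z|^2}{2T^2},$$
$$|w(\alpha_+)+w(\alpha_-)-2w(\alpha)|\le C|Z|^s,\qquad |w(\alpha_+)-w(\alpha_-)|\le C|Z|^{s/2}.$$
So the left side of (4.1) is at most $C(T|Z|^s+|Z|^{1+s/2}+|Z|^2/T)$, which proves the claim.

Let $X\in\{2\le y\le5\}$ be a point of differentiability of $u$. Iterating (4.1) on the segments $[X,X+2^{-i}Z]$ gives
$$u(X+Z)\le u(X)+\nabla u(X)\cdot Z+C|Z|^{1+s/2}.$$
Hence $|\nabla u(X)-(0,1)|\le C(\|w-1\|_\infty/r+r^{s/2})$ for all $0<r\le1$. We fix the mesh so that $|\nabla u-(0,1)|\le\delta/2$ a.e. in $\{2\le y\le5\}$, and so that $\rho,\sigma,w$ are within $\delta/10$ of $1$.

For $t\in[\frac52,\frac92]$, the set $\{u=t\}\cap\{y>0\}$ is then the graph of a periodic $\delta$-Lipschitz function $\gamma_t$ with $|\gamma_t-t|\le\delta$. Apply (4.1) to a chord of this graph and use $u_y\ge\frac12$. We get
$$\gamma_t(x+z)+\gamma_t(x-z)-2\gamma_t(x)\ge-C|z|^{1+s/2}.$$
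For $|z|\ge\frac12$ this is trivial. The same iteration gives
$$\gamma_t(x')\ge\gamma_t(x)+\gamma_t'(x)(x'-x)-C|x'-x|^{1+s/2}.$$
Exchanging $x$ and $x'$ and adding, we obtain
$$\gamma_t'(x+r)-\gamma_t'(x)\ge-C_2r^{s/2}\qquad(r>0). \tag{4.2}$$

*Step 3: a mean-square estimate.* Let $B(r)$ be the mean over a period of $(\gamma_t'(\cdot+r)-\gamma_t')^2$. Put $m=C_2r^{s/2}$. The function $a=\gamma_t'(\cdot+r)-\gamma_t'+m$ is nonnegative, so
$$(a+a(\cdot+r))^2\ge a^2+a(\cdot+r)^2.$$
Increments of a periodic function have mean zero. Taking means therefore gives $B(2r)+4m^2\ge2B(r)+2m^2$, that is,
$$B(r)\le\tfrac12B(2r)+C_2^2r^s.$$
Iterate until $2^nr\in(\frac12,1]$. For $r\le\frac12$ this yields
$$B(r)\le Cr+Cr^s\sum_{i<n}2^{i(s-1)}\le C\eta_s(r).$$

Put $\ell=h/\tau$, and let $\epsilon_t(x)$ be the oscillation of $\gamma_t'$ on $[x-3\ell,x+3\ell]$. By (4.2), $\epsilon_t(x)\le\gamma_t'(x+3\ell)-\gamma_t'(x-3\ell)+C\ell^{s/2}$. Hence, uniformly in $t$,
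$$\int_0^1\epsilon_t^2\,dx\le C\eta_s(h). \tag{4.3}$$

*Step 4: the cutting curves.* Let $\kappa_\ell=\ell^{-1}\kappa(\cdot/\ell)$ and $\Gamma_t=\kappa_\ell*\gamma_t$. Then $|\Gamma_t-\gamma_t|\le Ch$. We cut along the graphs of $\Gamma_t$ for $t\in(t_0+h\mathbb Z)\cap[\frac52,\frac92]$, with $t_0\in[0,h)$ to be chosen.

A point $X$ on the graph of $\gamma_{t+h}$ has $w$-weighted distance exactly $h$ from the graph of $\gamma_t$. Its Euclidean distance is therefore $h/w(X)+O(h^{1+\min(s,1)})$. After dilation by $1/\ell$, Proposition 9 applies with $\omega=Ch^{\min(s,1)}$; hypothesis (ii) follows from (4.2).

So the graphs are ordered, and each strip between consecutive graphs has eigenvalue at least $(1-C\eta_s(h))(\pi_p/h)^p$. The lowest graph lies below $Q$ and the highest above $Q$. Thus every piece of $Q$ lies in one of these strips.

*Step 5: their length.* Taylor expansion of $j(b)=\sqrt{1+b^2}$ about $\Gamma_t'(x)$ gives
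$$j(\Gamma_t')\le\kappa_\ell*j(\gamma_t')+C\epsilon_t^2.$$
Let $I_t=\{x:(x,\Gamma_t(x))\in V\}$. By (4.3) and the evenness of $\kappa$,
$$\mathcal H^1(V\cap\operatorname{graph}\Gamma_t)\le\int(\kappa_\ell*1_{I_t})\,j(\gamma_t')\,dx+C\eta_s(h).$$

The value $\kappa_\ell*1_{I_t}(x)$ is bounded by $\|\kappa\|_{L^1}$. It equals $1_V(x,\gamma_t(x))$ unless $(x,\gamma_t(x))$ lies in the $Ch$-neighbourhood $N_h$ of $\partial V$. Since $\partial\Omega$ is Lipschitz, $|N_h|\le Ch$. By the coarea formula [5],
$$\int_{5/2}^{9/2}\mathcal H^1(V\cap\operatorname{graph}\Gamma_t)\,dt\le\int(1_V+C1_{N_h})|\nabla u|+C\eta_s(h)\le\int_Vw+C\eta_s(h).$$
The left side is $h$ times the average over $t_0$ of the total length of the graphs in $V$. Some $t_0$ therefore gives the required bound. ∎

## 5. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** Take $h=(W+C'\eta_s(1/L))/L$ in Proposition 10, with $C'$ large. For large $L$ the resulting set belongs to $\mathcal A_L$, which gives the lower bound.

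For the upper bound, let $\Sigma\in\mathcal A_L$ and $h=\pi_p\lambda(\Omega\setminus\Sigma)^{-1/p}$. If $h\ge W/L$ there is nothing to prove. Otherwise apply Proposition 6 with $U=\Omega$, $K=\Sigma\cup\partial\Omega$ and $\varphi=1$. It gives
$$hL\ge W-C\omega(h)\ge W-CL^{-\min(s,1)},$$
which is the required bound on $\pi_p/h$. ∎

**Proof of Theorem 3.** For the upper bound we may assume $\Delta\le\frac12$. Put
$$e=\eta_s(1/L)+\Delta,\qquad h=\pi_p\lambda(\Omega\setminus\Sigma)^{-1/p},\qquad \nu=h\,\mathcal H^1|_\Sigma-w\,dx|_\Omega.$$
Theorem 1 gives $hL\le W+Ce$. Hence $\nu(\mathbb R^2)\le Ce$ and $\omega(h)\le Ce$.

Proposition 6 gives $\int\varphi\,d\nu\ge-Ce$ for every $1$-Lipschitz $\varphi$ with values in $[1,2]$. Applying this also to $3-\varphi$, we get $|\int\varphi\,d\nu|\le Ce$. In particular $|\nu(\mathbb R^2)|\le Ce$. Now
$$W(\mu_\Sigma-\mu_\infty)=\nu-\nu(\mathbb R^2)\mu_\Sigma. \tag{5.1}$$
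Since $\Omega$ is bounded, Kantorovich duality gives $\mathbb W_1(\mu_\Sigma,\mu_\infty)\le Ce$.

Let $A$ be closed and convex. Intersecting it with a fixed disc containing $\overline\Omega$, we may assume that $A$ is compact and $\mathcal H^1(\partial A)\le C$. Apply Proposition 6 with $\varphi=1$ to the two pairs
$$U=\Omega\cap\operatorname{int}A,\quad K=(\Sigma\cap A)\cup\partial A\cup\partial\Omega,$$
$$U=\Omega\setminus A,\quad K=(\Sigma\setminus A)\cup\partial A\cup\partial\Omega.$$
Since $\Sigma$ is arcwise connected, each $K$ has at most two more components than $\partial\Omega$. We obtain $\nu(A)\ge-Ce$ and $\nu(\mathbb R^2\setminus A)\ge-Ce$. So $|\nu(A)|\le Ce$, and (5.1) gives the discrepancy bound.

Finally, by (2.1), $\operatorname{dist}(\cdot,\Sigma)\ge|\Omega|/(8L)$ on at least half of $\Omega$ when $L$ is large. Thus $\mathbb W_1(\mu_\Sigma,\mu_\infty)\ge\int\operatorname{dist}(\cdot,\Sigma)\,d\mu_\infty\ge c/L$. ∎

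**Remark.** These estimates quantify both halves of the $\Gamma$-convergence theorem of [10]. For any $\Sigma\in\mathcal A_L$ with $h=\pi_p\lambda(\Omega\setminus\Sigma)^{-1/p}$ small, the first pair above gives
$$\pi_p\,\mathcal F_L(\mu_\Sigma)^{1/p}\mu_\Sigma(A)\ge\int_{A\cap\Omega}w-C\omega(h).$$
Conversely, let $\rho,\sigma\in C^s$, and let $\mu=f_\mu\,dx$ be a probability measure with $f_\mu\in C^s$ positive. Apply Theorems 1 and 3 with $\sigma f_\mu^p$ in place of $\rho$, and use $\rho\le\pi_p^p\mathcal F(\mu)\sigma f_\mu^p$. This gives sets $\Sigma_L\in\mathcal A_L$ with
$$\mathbb W_1(\mu_{\Sigma_L},\mu)\le C_\mu\eta_s(1/L),\qquad \mathcal F_L(\mu_{\Sigma_L})\le\mathcal F(\mu)+C_\mu\eta_s(1/L).$$

## 6. Proof of Theorem 2

**(a)** Let $b(t)=1+\cos2\pi t$. Let $\Lambda_\varepsilon$ be the first Dirichlet eigenvalue on $(0,1)$ with both weights equal to $1+\varepsilon b$. We claim that
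$$\Lambda_\varepsilon\ge\pi_p^p+c\varepsilon\qquad\text{for small }\varepsilon>0. \tag{6.1}$$

Choose $f_\varepsilon\ge0$ with $\|f_\varepsilon\|_p=1$ and Rayleigh quotient at most $\Lambda_\varepsilon+\varepsilon^2$. Then
$$\Lambda_\varepsilon+\varepsilon^2\ge\pi_p^p+\varepsilon\,\frac{\int b\,(|f_\varepsilon'|^p-\pi_p^pf_\varepsilon^p)}{1+\varepsilon\int bf_\varepsilon^p}.$$
As $\varepsilon\to0$, the $f_\varepsilon$ form a minimizing family for the unweighted problem.

If $p>1$, they converge weakly in $W^{1,p}$ and strongly in $L^p$ to the normalized first eigenfunction. The lower limit of the numerator is then at least a positive multiple of $\int_0^{1/2}b\,(\Theta-1)$. This integral is positive, because both factors are strictly decreasing and the second has mean zero.

If $p=1$, then $2\max f_\varepsilon\le\int|f_\varepsilon'|\to2$, so $f_\varepsilon\to1_{(0,1)}$ in $L^1(\mathbb R)$. By lower semicontinuity of weighted total variation, the lower limit of the numerator is at least $b(0)+b(1)-2\int_0^1b=2$. This proves (6.1).

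Now let $n_j=2^{j^2}$ and
$$\rho(x,y)=\sigma(x,y)=\exp\Big(\sum_{j\ge1}n_j^{-s}b(n_jy)\Big).$$
This function is in $C^s$, since $\sum_jn_j^{-s}\min(1,n_jt)\le Ct^s$. Also $W=1$.

Fix $n=n_j$ and consider an interval $[i/n,(i+1)/n]$. The earlier terms of the series oscillate there by at most $Cn^{-1}\sum_{k<j}n_k^{1-s}=o(n^{-s})$. The later terms sum to $o(n^{-s})$. So on this interval the weight is a constant times $1+n^{-s}b(ny)+o(n^{-s})$, uniformly in $i$.

Take the comb formed by the segments $\{y=i/n\}$, $0\le i\le n$, and one vertical side. It has length $n+2$. Applying (6.1) on vertical segments gives $M(n+2)\ge\pi_pn(1+cn^{-s})$ for large $j$, which proves (a).

**(b)** *Upper bound.* This is Pólya's argument [8]. Let $\Sigma\in\mathcal A_L$, $d=\operatorname{dist}(\cdot,\Sigma\cup\partial\Omega)$ and $h=\pi_p\lambda(\Omega\setminus\Sigma)^{-1/p}$. The boundary collar of width $t\le1$ has area $2\pi t-\pi t^2$. With (2.1), this gives $|\Omega\cap\{d<t\}|\le2(L+\pi)t$ for all $t>0$.

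For $p>1$, testing with $g(d/h)$ gives
$$\pi\le\int_\Omega\Theta(d/h)\le(L+\pi)h.$$
For $p=1$, use $g(t)=\min(t/\varepsilon,1)$ and let $\varepsilon\to0$. Hence $M(L)\le\pi_p(L+\pi)/\pi$.

*Lower bound.* We use a spiral. Fix a large constant $A\ge1$, and for small $h$ put
$$F(\xi)=\sqrt{\xi^2+A^2h^2},\qquad \xi_0=\sqrt{1-A^2h^2},\qquad \beta=\sqrt{h\log(1/h)}.$$
For $j=0,1,\dots$ and $\theta\in[2\pi j,2\pi(j+1)]$, let
$$\xi(\theta)=\xi_0-h\big(j+\min\{1,(\theta-2\pi j)/\beta\}\big),$$
stopping when $\xi=0$. Let $\Sigma$ consist of the polar curve $r=F(\xi(\theta))$, the circle $r=Ah$, and parallel chords of that circle at spacing $h$. The circle and chords have length $O(h)$. The pieces of the inner disc have eigenvalue at least $(\pi_p/h)^p$.

In the annulus $Ah<r<1$, each ray is cut into intervals $(r_1,r_2)$ on which $\xi=F^{-1}(r)$ varies by at most $h$. Thus $r_2\le2r_1$ and
$$r_2-r_1\le h\sqrt{1-A^2h^2/r_2^2}.$$
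On such an interval, $r=r_1e^{(r-r_1)/r_1}(1+O(h^2/r_1^2))$. By Lemma 7, the radial Rayleigh quotient with weight $r$ is at least
$$\Big(1-\frac{Ch^2}{r_1^2}\Big)\Big(1-\frac{A^2h^2}{4r_1^2}\Big)^{-p/2}\Big(\frac{\pi_p}h\Big)^p,$$
with $C$ absolute. For $A$ large, it follows that $\lambda(\Omega\setminus\Sigma)\ge(\pi_p/h)^p$.

The length element of the spiral satisfies
$$\sqrt{r^2+r'^2}\le\xi+\frac{A^2h^2+\xi'^2}{r}.$$
The first term integrates to at most
$$2\pi\sum_{i\ge1}(1-ih)_++C\beta\le\frac\pi h-\pi+C\beta.$$
On each turn, $\int(A^2h^2+\xi'^2)\,d\theta\le Ch^2/\beta$. Since $r\ge\max(h,\xi)$, the maxima of $1/r$ over the turns sum to at most $Ch^{-1}\log(1/h)$. So the second term integrates to $O(\beta)$.

Hence $\mathcal H^1(\Sigma)\le\pi/h-\pi+C\beta$. Choosing $h$ so that this bound equals $L$ proves (b). ∎

## 7. Proof of Theorem 4

Let $d_n=\operatorname{dist}(\cdot,\Sigma_n\cup\Omega^c)$. Comparison with the eigenvalue of an inscribed disc gives $d_n\le Ch_n$. For $x\in\Omega$ put
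$$T_{n,x}(z)=x+\frac{h_nz}{w(x)},\qquad D_{n,x}=\frac{w(x)}{h_n}\,d_n\circ T_{n,x}.$$
Each $D_{n,x}$ belongs to the space $\mathcal X$ of distance functions of closed sets that are bounded by a fixed constant. This space is compact and metrizable under locally uniform convergence.

Let $P_n$ be the law of $D_{n,x}$ when $x$ is uniformly distributed in $\Omega$, and let $P$ be any subsequential weak limit. It suffices to show that $P$-a.e. $D$ is the distance function of a rigid image of $\mathbb R\times\mathbb Z$. The theorem then follows from the portmanteau theorem, because $\Omega^c$ affects $D_{n,x}$ on $B(0,R)$ only for $x$ in a boundary layer of area $o(1)$.

We use the following packing fact.

(∗) *If $O\subset\mathcal X$ is open, $P(O)\ge m>0$ and $R>0$, then for large $n$ there are at least $c\,mR^{-2}h_n^{-2}$ points $x_i$ with $D_{n,x_i}\in O$ such that the discs $T_{n,x_i}(B(0,R))$ are disjoint and contained in $\Omega$.*

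Indeed, $\liminf P_n(O)\ge m$. Discard a boundary layer, and take a maximal $(2Rh_n/\min w)$-separated subset of the remaining points $x$ with $D_{n,x}\in O$.

*Step 1: for $P$-a.e. $D$, the set $\{D=0\}$ has empty interior.* Otherwise there is a closed disc $B$ with $m=P(D|_B=0)>0$. Apply (∗) to $O=\{\max_BD<t\}$. For large $n$ we get $|\Omega\cap\{d_n<Cth_n\}|\ge c'$, with $c'>0$ independent of $t$. By Lemma 5 this area is at most $Ct$. For small $t$ this is a contradiction.

*Step 2: for every $D\in\operatorname{supp}P$,*
$$-\operatorname{div}\big(|\nabla g(D)|^{p-2}\nabla g(D)\big)=\pi_p^p\,g(D)^{p-1}\quad\text{weakly in }\{D>0\}. \tag{7.1}$$
For $\zeta\in C_c^1(\{D>0\})$ define
$$I_\zeta(D)=\int\pi_p^{-p}\big(|\nabla(g(D)+\zeta)|^p-|\nabla g(D)|^p\big)-\big(|g(D)+\zeta|^p-g(D)^p\big).$$
It suffices to show that $I_\zeta(D)\ge0$ for all such $\zeta$, since (7.1) is then the first variation. Suppose instead that $I_\zeta(D)<-\beta<0$.

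The set
$$O=\{\tilde D\in\mathcal X:\ \tilde D>0\text{ on }\operatorname{supp}\zeta,\ I_\zeta(\tilde D)<-\beta\}$$
is open. Indeed, under convergence in $\mathcal X$ to an element of $O$, the gradients converge weakly and have length $1$ a.e. on $\operatorname{supp}\zeta$, so they converge strongly there. Since $D\in O\cap\operatorname{supp}P$, we have $P(O)>0$. Take points $x_i$ from (∗), with $\operatorname{supp}\zeta\subset B(0,R)$.

Let $f_n=\psi_n\,g(\bar wd_n/h_n)$ be the function of Proposition 6 for $U=\Omega$, $K=\Sigma_n\cup\partial\Omega$, $\varphi=1$ and $h=h_n$. Since $h_nL_n\to W$, that proposition gives $\mathcal Q_{h_n}(f_n)\le o(1)$.

Because $p>1$, the derivative $g'$ is uniformly continuous. Hence $f_n\circ T_{n,x_i}-\psi_n(x_i)g(D_{n,x_i})$ tends to $0$ in $W^{1,\infty}(B(0,R))$, uniformly in $i$. Adding $\psi_n(x_i)\,\zeta\circ T_{n,x_i}^{-1}$ to $f_n$ therefore changes $\mathcal Q_{h_n}$ by
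$$\frac{h_n^2\,\rho(x_i)\psi_n(x_i)^p}{w(x_i)^2}\big(I_\zeta(D_{n,x_i})+o(1)\big)\le-c\beta h_n^2.$$

These perturbations have disjoint supports in $\Omega\setminus\Sigma_n$, and there are at least $c'h_n^{-2}$ of them. Adding them all gives, for large $n$, a function in $W_0^{1,p}(\Omega\setminus\Sigma_n)$ with $\mathcal Q_{h_n}<0$. This contradicts the definition of $h_n$.

*Step 3: classification.* Let $D$ satisfy the conclusions of Steps 1 and 2. The constant $1$ does not solve (7.1), so the open set $\{D>\frac12\}$ is empty.

For $\zeta\in C_c^1(\{0<D<\frac12\})$, test (7.1) with the Lipschitz function $\zeta/g'(D)^{p-1}$. Using $|\nabla D|=1$ and the equation for $g$, we get $\int\nabla D\cdot\nabla\zeta=0$. So $D$ is harmonic in $\{0<D<\frac12\}$. Its complex gradient is holomorphic with constant modulus. Hence on each component $V$ of this set, $D$ equals an affine function $l$ with $|\nabla l|=1$.

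On $\partial V$ we have $l=D\in\{0,\frac12\}$. So $V$ is open and closed in the strip $\{0<l<\frac12\}$, and therefore equals it. The components are thus disjoint strips of width $\frac12$, necessarily parallel.

Their union is dense, because the closed sets $\{D=0\}$ and $\{D=\frac12\}$ have empty interior. So the strips tile the plane, and continuity of $D$ forces their slopes to alternate. Therefore $D$ is the distance function of a rigid image of $\mathbb R\times\mathbb Z$. ∎
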